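\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem*{thm1}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Omin}{\overline{\mathcal{O}}_{\min}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{Reduced arc schemes of highest weight orbit closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all irreducible modules of complex semisimple Lie algebras for which the cone of highest weight vectors has a reduced arc scheme. In particular, the arc scheme of the minimal nilpotent orbit closure is reduced in every type. The proof realizes the dual of the arc algebra by vector-valued symmetric polynomials. It also gives a character formula for the arc algebra of the minimal orbit closure.
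\end{abstract}

\maketitle

\section*{INTRODUCTION}

Arc schemes link singularity theory with partition identities and with vertex algebras (see for example \cite{BMS}, \cite{AL}, \cite{AM2}). In both subjects the scheme structure matters, and it is hard to control, since the arc scheme of a reduced variety often has nilpotent functions (cf.\ \cite{S}).

The main general result is due to M.~Musta\c{t}\u{a} \cite{M}: a local complete intersection with rational singularities has reduced jet schemes, and hence a reduced arc scheme. D.~Eisenbud and E.~Frenkel applied it to the nilpotent cone in the appendix to \cite{M}. Outside complete intersections, reducedness is known for special families, such as the determinantal and Pfaffian varieties treated by A.~Linshaw and B.~Song \cite{LS1}, \cite{LS2}.

Cones over flag varieties have been studied from the side of representation theory. E.~Feigin and I.~Makedonskyi showed that the Pl\"ucker relations do not define the reduced arc scheme of the basic affine space of type $A$ in general, and they found the missing quadrics \cite{FM1}. They proved in \cite{FM2} that the coordinate ring of the semi-infinite flag variety is quadratic in all simply laced types. For Grassmannians such quadrics go back to F.~Sottile and B.~Sturmfels \cite{SS}. I.~Dumanski and E.~Feigin \cite{DF} related the reduced arc rings of Veronese embeddings to global Demazure modules. To our knowledge, it has not been determined which of these cones have reduced arc schemes. The question includes the closure $\Omin$ of the minimal nilpotent orbit, which is the associated variety of several affine vertex algebras \cite{AM1}. Its finite jet schemes are reducible outside type $A_1$ \cite{MY}, so the method of \cite{M} does not apply.

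In this paper we answer the question for all semisimple groups and all highest weights.

Let $V$ be a nontrivial irreducible module of a complex semisimple group $G$. Let $X\subset\PP(V)$ be the closed orbit and $\widehat X\subset V$ the cone over it. The arc algebra of $\widehat X$ is
\[
A=\C[V[[t]]]/I ,
\]
where $I$ is generated by the coefficients of the series $f(x(t))$, for $f$ in the ideal of $\widehat X$. We use the functional realization of B.~Feigin and A.~Stoyanovsky \cite{FS}. It identifies the dual of the degree $k$ part of $A$ with a space $N_k$ of symmetric polynomials in $k$ variables with values in $V^{\otimes k}$, subject to a condition on the diagonals. The dual of the reduced quotient is a cyclic module $M_k\subset N_k$ over the current algebra, of the kind considered in \cite{DF}, \cite{DFF}.

For $k=2$ the two spaces are compared by the order of vanishing of bilinear forms along the diagonal of $X\times X$. This is the filtration behind the Gaussian maps of J.~Wahl \cite{W}, and it excludes all but a short list of varieties. For the varieties on the list, the equality $M_2=N_2$ makes $M_k$ and $N_k$ agree outside codimension two. It then suffices to know that $M_k$ is free over the symmetric polynomials. Here we rely on dimension formulas of K.~Naoi \cite{N} and B.~Ravinder \cite{R}. Our main result is the following.

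\begin{thm1}
The arc scheme of $\widehat X$ is reduced if and only if $X\subset\PP(V)$ is isomorphic to one of the following:
\begin{itemize}
\item[(a)] the closed orbit of a simple group in a module whose highest weight is a root, long or short;
\item[(b)] a projective space, a Segre variety $\PP^a\times\PP^b$, a quadratic Veronese variety, a quadric, a Grassmannian of $2$-planes, the $10$-dimensional spinor variety in $\PP^{15}$, or the Cayley plane in $\PP^{26}$.
\end{itemize}
In particular, the arc scheme of $\Omin$ is reduced for every simple Lie algebra. Its coordinate ring has the character
\[
\sum_{m\geq0}y^m\,(yq^{m+1};q)_\infty\,\frac{\ch D_m}{(q)_m},
\]
where $D_m$ is the level one Demazure module of highest weight $m\theta$.
\end{thm1}

Several entries of (b) were known. Quadrics are covered by \cite{M}, Segre varieties and Grassmannians of $2$-planes by \cite{LS1}, \cite{LS2}, and the remaining minuscule cases can be deduced from \cite{FM2}. Here all of (b) follows from the case of $\Omin$. We do not treat the other nilpotent orbits. For $X$ outside the list we exhibit a nilpotent element, but we do not describe the whole nilradical.

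Section 1 sets up the arc algebra and its dual. Section 2 studies the relations of degree two and shows that the list is necessary. Section 3 proves reducedness for the varieties on the list. The characters are computed in Section 4.

\section{ARC ALGEBRA}

\subsection{Highest weight orbits}
Let $G$ be a simply connected complex semisimple group, with Lie algebra $\g=\n_-\oplus\h\oplus\n_+$. Simple roots $\alpha_i$ and fundamental weights $\omega_i$ are numbered as in \cite{B}. We write $w_0$ for the longest element of the Weyl group, $f_\alpha\in\n_-$ for a root vector of weight $-\alpha$, and $U_j$ for the span of the products of at most $j$ elements of $\g$ in $U(\g)$. If $\g$ is simple, $\theta$ is its highest root and $(\theta,\theta)=2$. If there are two root lengths, $\theta_s$ is the highest short root.

Fix a dominant weight $\lambda\neq0$. Let $V=V(\lambda)$ be the irreducible module with highest weight vector $v$, and put $d=\dim V$. Then $\widehat X=Gv\cup\{0\}$. For $\lambda=\theta$ we have $\widehat X=\Omin$. By a theorem of Kostant (see \cite[Chapter 10, \S6.6]{P}), the ideal of $\widehat X$ is generated by the quadrics $Q(x,x)$, where $Q$ runs over the symmetric bilinear forms that vanish on $V(2\lambda)\subset S^2V$.

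Write $x(t)=\sum_{j\geq0}x_jt^j$ for a general element of $V[[t]]$. Let $S$ be the polynomial ring in the coordinates of $x_0,x_1,\dots$. The coordinates of $x_j$ have \emph{degree} $1$ and \emph{energy} $j$, and $S_k$ is the part of degree $k$. The ideal $I\subset S$ is generated by the coefficients of the series $Q(x(t),x(t))$, and $A=S/I$.

\subsection{Functional realization}
Put
\[
R_k=\C[z_1,\dots,z_k]^{\mathfrak S_k},\qquad
\F_k=\bigl(V^{\otimes k}[z_1,\dots,z_k]\bigr)^{\mathfrak S_k},
\]
where $\mathfrak S_k$ permutes the tensor factors and the variables together. Then $\F_k$ is a finitely generated torsion-free $R_k$-module. The map
\[
\varphi\mapsto\varphi\bigl(x(z_1)\otimes\cdots\otimes x(z_k)\bigr)
\]
identifies the graded dual of $S_k$ with $\F_k$. Under it, evaluation at an arc $\gamma\in V[[t]]$ corresponds to the formal series $\gamma(z_1)\otimes\cdots\otimes\gamma(z_k)$.

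Let $N_k\subset\F_k$ be the annihilator of $I_k$. The form of the generators of $I$ gives $N_1=V[z_1]$ and
\begin{align}
N_2&=\{F\in\F_2:\ F(z,z)\in V(2\lambda)[z]\},\label{N2}\\
N_k&=\F_k\cap\bigl(N_2\otimes V^{\otimes(k-2)}[z_3,\dots,z_k]\bigr)\qquad(k\geq2).\label{Nk}
\end{align}

\subsection{The reduced quotient}
The current algebra $\g[t]$ acts on $\F_k$. The element $a\otimes t^j$ acts as $\sum_iz_i^j\,a^{(i)}$, where $a^{(i)}$ is $a$ in the $i$-th tensor factor. This action commutes with $R_k$. Set
\[
M_k=U(\g[t])\,v^{\otimes k}\subset\F_k .
\]
For $h\in\h$, the element $h\otimes t^j$ multiplies $v^{\otimes k}$ by $\lambda(h)(z_1^j+\dots+z_k^j)$. Since $\lambda\neq0$, it follows that $M_k$ is an $R_k$-submodule. In particular $M_1=V[z_1]$.

\begin{lem}\label{radical}
The radical $\sqrt I$ consists of the polynomials that vanish on $G(\C[[t]])v$. The annihilator of $(\sqrt I)_k$ is $M_k$.
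\end{lem}

\begin{proof}
The Nullstellensatz holds for countably generated $\C$-algebras. So $\sqrt I$ consists of the polynomials that vanish on all arcs of $\widehat X$. The orbit map $G\to\widehat X\setminus\{0\}$ is smooth and surjective, so $G(\C[[t]])v$ is the set of arcs $\gamma$ of $\widehat X$ with $\gamma(0)\neq0$. Any other nonzero arc is $t^a\gamma$ with such a $\gamma$, and it is the limit of $(t+\varepsilon)^a\gamma$ as $\varepsilon\to0$. The zero arc is the limit of $\varepsilon v$. This proves the first claim.

For $f\in S_k$, the function $g\mapsto f(gv)$ factors through the connected algebraic group $G(\C[t]/t^n)$ for large $n$. It is zero exactly when all its derivatives at the identity are zero, that is, when $f$ pairs trivially with $M_k$. The space $M_k$ is graded by energy, and the graded pieces of $S_k$ are finite-dimensional. This gives the second claim.
\end{proof}

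Thus $M_k\subset N_k$, and $A$ is reduced if and only if $M_k=N_k$ for all $k$.

\section{Quadratic relations}

We will prove the following form of the classification.

\begin{thm}\label{main}
The following are equivalent:
\begin{itemize}
\item[(i)] $A$ is reduced;
\item[(ii)] $A$ has no nonzero nilpotent element of degree two;
\item[(iii)] $X\subset\PP(V)$ is one of the varieties (a), (b) of the Introduction.
\end{itemize}
\end{thm}

Clearly (i) implies (ii). In this section we show that (ii) implies (iii), and we check (ii) when $\lambda$ is a root.

\subsection{Vanishing along the diagonal}
To a bilinear form $B$ on $V$ we attach the function $b(g,g')=B(gv,g'v)$ on $G\times G$. It is nonzero if $B\neq0$. Let $o(\lambda)$ be the largest order of vanishing of such a nonzero function along the diagonal.

\begin{lem}\label{nilpotent}
If $o(\lambda)\geq3$, then $A$ has a nonzero nilpotent element of degree two.
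\end{lem}

\begin{proof}
Choose $B\neq0$ such that $b$ vanishes to order at least three. For $\gamma(t)=g(t)v$ we have
\[
B(\gamma(0),\gamma(t))=b(g(0),g(t))\in t^3\C[[t]].
\]
So $B(x_0,x_2)\in\sqrt I$ by Lemma \ref{radical}. The elements of $I$ of degree two and energy two are the polynomials $2Q(x_0,x_2)+Q(x_1,x_1)$. Each nonzero one involves $x_1$. Hence $B(x_0,x_2)\notin I$.
\end{proof}

\begin{lem}\label{order}
\begin{itemize}
\item[(a)] $o(\lambda+\lambda')\geq o(\lambda)+o(\lambda')$.
\item[(b)] Suppose that $V(\mu)$ occurs in $V\otimes V$ and that $2\lambda-\mu$ is not a sum of fewer than $r$ positive roots. Then $o(\lambda)\geq r$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Use the embedding $V(\lambda+\lambda')\subset V(\lambda)\otimes V(\lambda')$. It shows that the product of functions attached to $\lambda$ and $\lambda'$ is a function attached to $\lambda+\lambda'$. A product of nonzero functions on $G\times G$ is nonzero, and the orders of vanishing add.

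(b) The space $E=v\otimes U_{r-1}v$ is stable under $\h\oplus\n_+$. Each of its weights is $2\lambda$ minus a sum of fewer than $r$ positive roots. The $\g$-module generated by $E$ is $U(\n_-)E$, so all its highest weights are weights of $E$. It is therefore a proper submodule of $V\otimes V$. Let $B\neq0$ vanish on it. Then $B(gv,guv)=0$ for all $g\in G$ and $u\in U_{r-1}$. This says that $b$ vanishes to order at least $r$ along the diagonal.
\end{proof}

\subsection{Fundamental weights}
By \cite{PRV}, the module $V(\omega)\otimes V(\omega)$ contains $V(\mu)$, where $\mu$ is the dominant weight conjugate to $\omega+w_0\omega$. We apply Lemma \ref{order}(b) to this $\mu$. If $\omega$ is self-dual, then $\mu=0$.

\begin{lem}\label{table}
Let $\g$ be simple and let $\omega$ be a fundamental weight. Then $o(\omega)\geq3$, except in the following cases.
\begin{itemize}
\item[(1)] $\omega$ is $\omega_1$ or $\omega_n$ in type $A_n$, or $\omega_1$ in type $C_n$. Here $o(\omega)\geq1$.
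\item[(2)] $\omega$ is a root; or $\omega_2$ or $\omega_{n-1}$ in type $A_n$, $n\geq3$; or $\omega_1$ in type $D_n$; or a spin weight in type $B_3$, $B_4$, $D_4$ or $D_5$; or $\omega_1$ or $\omega_6$ in type $E_6$. Here $o(\omega)\geq2$.
\end{itemize}
\end{lem}

\begin{proof}
Dual weights have the same $o$. If $\omega$ is a root, it is self-dual and $2\omega$ is not a root, so $o(\omega)\geq2$.

For classical types we use the standard coordinates $\varepsilon_i$. The absolute values of the coordinates of a root add up to at most $2$.

In type $A_n$ with $2i\leq n+1$, we have
\[
2\omega_i-\mu=\varepsilon_1+\dots+\varepsilon_i-\varepsilon_{i+1}-\dots-\varepsilon_{2i},
\]
so $o(\omega_i)\geq i$.

Consider types $B_n$ ($n\geq3$), $C_n$ ($n\geq2$) and $D_n$ ($n\geq4$). A fundamental weight $\omega_i=\varepsilon_1+\dots+\varepsilon_i$ is self-dual, so $o(\omega_i)\geq i$. Here $\omega_2$ is a root. The weight $\omega_1$ is a root in type $B_n$. In type $D_n$ we have $o(\omega_1)\geq2$, because $2\varepsilon_1$ is not a root. A spin weight is self-dual in type $B_n$, and in type $D_n$ with $n$ even, and then $o(\omega)\geq n/2$. In type $D_n$ with $n$ odd we have $\mu=\varepsilon_1$, so $o(\omega)\geq(n-1)/2$.

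For exceptional types, the heights of the fundamental weights and of $\theta$ are as follows \cite{B}.
\[
\begin{array}{c|l|c}
 &\omega_1,\ \omega_2,\ \dots&\theta\\ \hline
G_2&3,\ 5&5\\
F_4&11,\ 21,\ 15,\ 8&11\\
E_6&8,\ 11,\ 15,\ 21,\ 15,\ 8&11\\
E_7&17,\ 49/2,\ 33,\ 48,\ 75/2,\ 26,\ 27/2&17\\
E_8&46,\ 68,\ 91,\ 135,\ 110,\ 84,\ 57,\ 29&29
\end{array}
\]
If a self-dual $\omega$ has larger height than $\theta$, then $2\omega$ is not a sum of at most two roots, and $o(\omega)\geq3$. The other self-dual weights in the table are roots, apart from $\omega_7$ in $E_7$. The coefficient of $\alpha_7$ is $3$ in $2\omega_7$ and at most $1$ in a root, so $o(\omega_7)\geq3$.

It remains to treat $\omega_1$ and $\omega_3$ in $E_6$. The weights $\omega_1-\omega_6$ and $\omega_3-\omega_5$ have square length $4/3$, so each is conjugate to $\omega_1$ or $\omega_6$. Comparing classes modulo the root lattice gives $\mu=\omega_6$ for $\omega_1$, and $\mu=\omega_1$ for $\omega_3$. In the basis of simple roots,
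\[
2\omega_1-\omega_6=(2,1,2,2,1,0),\quad
2\omega_3-\omega_1=(2,3,5,6,4,2),\quad
\theta=(1,2,2,3,2,1).
\]
The coefficient of $\alpha_1$ gives $o(\omega_1)\geq2$. The coefficient of $\alpha_3$ gives $o(\omega_3)\geq3$.
\end{proof}

\begin{prop}\label{necessary}
In Theorem \ref{main}, (ii) implies (iii).
\end{prop}

\begin{proof}
Lemma \ref{nilpotent} gives $o(\lambda)\leq2$. By Lemmas \ref{order}(a) and \ref{table}, either $\lambda$ is a weight from (2), or it is a sum of at most two weights from (1), possibly for different simple factors.

The weights in (2) that are not roots give Grassmannians of $2$-planes, quadrics, the spinor variety and the Cayley plane. Here the spin weights of $B_3$ and $D_4$ give a quadric of dimension $6$, and those of $B_4$ and $D_5$ give the spinor variety in $\PP^{15}$.

A single weight from (1) gives a projective space. Twice such a weight gives a quadratic Veronese variety. Two of them on different factors give a Segre variety. The only other sum is $\omega_1+\omega_n=\theta$ in type $A_n$.
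\end{proof}

\subsection{The case of a root}

\begin{prop}\label{degree2}
If $\g$ is simple and $\lambda$ is a root, then $M_2=N_2$.
\end{prop}

\begin{proof}
The vector $f_\lambda^2v$ is nonzero and has the lowest weight $-\lambda$. The space $U_2v$ contains it and is stable under $\n_+$. Hence $U_2v=V$.

For $a\in\g$ put $a^\pm=a^{(1)}\pm a^{(2)}$, and let $u=z_1-z_2$. The element $a\otimes t$ acts on $\F_2$ as
\[
\tfrac12(z_1+z_2)\,a^++\tfrac12u\,a^- .
\]
Since $M_2$ is stable under $\g[t]$ and $R_2$, it is stable under $ua^-$. Let $E_j\subset V\otimes V$ be the $\g$-module generated by the vectors $a_1^-\cdots a_j^-(v\otimes v)$. Then $u^jE_j\subset M_2$. The operators $a^-$ anticommute with the flip of the two factors, so
\[
E_0=V(2\lambda),\qquad E_1\subset{\textstyle\bigwedge^2}V,\qquad E_2\subset S^2V .
\]

We have $2a^{(1)}=a^++a^-$ and $[a^+,c^-]=[a,c]^-$. It follows that $E_0+E_1+E_2$ contains $U_2v\otimes v=V\otimes v$. This subspace generates $V\otimes V$ as a $\g$-module. Therefore $E_1=\bigwedge^2V$ and $E_0+E_2=S^2V$.

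So $M_2$ contains $V(2\lambda)$, $u\bigwedge^2V$ and $u^2S^2V$. By \eqref{N2}, these three spaces generate $N_2$ over $R_2=\C[z_1+z_2,u^2]$.
\end{proof}

\section{Proof of reducedness}

\subsection{Reduction to degree two}
Let $R_k^+\subset R_k$ be the ideal of polynomials without constant term, and put
\[
T_k=M_k/R_k^+M_k .
\]
The next statement holds for every $\lambda$. Its proof uses the factorization of $M_k$ at distinct points, as in \cite{DF}, \cite{DFF}.

\begin{prop}\label{reduction}
Let $k\geq2$ and suppose that $\dim T_k\leq d^k$. Then $M_k$ is a free $R_k$-module of rank $d^k$, and
\begin{equation}\label{pairwise}
M_k=\F_k\cap\bigl(M_2\otimes V^{\otimes(k-2)}[z_3,\dots,z_k]\bigr).
\end{equation}
\end{prop}

\begin{proof}
For $c=(c_1,\dots,c_k)\in\C^k$ and $n\geq1$, let $\pi_{c,n}$ be reduction modulo the ideal $((z_1-c_1)^n,\dots,(z_k-c_k)^n)$. The algebra $\g[t]$ acts on the $i$-th tensor factor of the quotient through $\g[t]/(t-c_i)^n$. By the Chinese remainder theorem, it maps onto the direct sum of these algebras taken over the distinct values among the $c_i$. Since $M_1=V[z]$, we obtain two facts.
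\begin{itemize}
\item[(A)] If the $c_i$ are distinct, then $\pi_{c,n}(M_k)=\pi_{c,n}(V^{\otimes k}[z_1,\dots,z_k])$.
\item[(B)] If $c_1=c_2$ and $c_2,\dots,c_k$ are distinct, then
\[
\pi_{c,n}(M_k)=\pi_{c,n}\bigl(M_2\otimes V^{\otimes(k-2)}[z_3,\dots,z_k]\bigr).
\]
\end{itemize}

By (A) with $n=1$, the fibres of $M_k$ over a dense open subset of $\operatorname{Spec}R_k$ have dimension at least $d^k$. So $M_k$ has rank at least $d^k$. By the graded Nakayama lemma it has at most $d^k$ generators. Hence it is free of rank $d^k$.

The inclusion $\subset$ in \eqref{pairwise} is clear. Let $F$ belong to the right side. Take $c$ as in (A) or (B), and let $\m\subset R_k$ be the corresponding maximal ideal. Let $\mathfrak a\subset\C[z_1,\dots,z_k]$ be the ideal of the finite set $\mathfrak S_kc$. It is the radical of the ideal generated by $\m$, so that ideal contains $\mathfrak a^e$ for some $e$.

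Fix $r\geq1$. By (A) or (B) with $n=er$, there is $F'\in M_k$ such that $F-F'$ vanishes to order at least $er$ at $c$. By symmetry it does so at every point of $\mathfrak S_kc$. Its components therefore lie in $\mathfrak a^{er}$, and
\[
F-F'\in\m^r\,V^{\otimes k}[z_1,\dots,z_k].
\]
Averaging over $\mathfrak S_k$ gives $F\in M_k+\m^r\F_k$. This holds for all $r$. Krull's intersection theorem, applied to $\F_k/M_k$, yields $s\in R_k\setminus\m$ with $sF\in M_k$.

Expand $F$ in a basis of $M_k$, with coefficients in the fraction field of $R_k$. We have shown that the coefficients are regular at every point of $\operatorname{Spec}R_k\cong\C^k$ given by at least $k-1$ distinct numbers. The remaining points form a closed set of codimension at least two. So the coefficients lie in $R_k$, and $F\in M_k$.
\end{proof}

\subsection{Weyl modules and Demazure modules}\label{known}
Let $\g$ be simple. For a dominant weight $\mu$, the local Weyl module $W(\mu)$ is the graded $\g[t]$-module generated by a vector $w$ with the relations
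\[
\n_+[t]w=0,\qquad(h\otimes t^s)w=\delta_{s,0}\,\mu(h)w,\qquad
f_\alpha^{\langle\mu,\alpha^\vee\rangle+1}w=0,
\]
for $h\in\h$, $s\geq0$ and $\alpha>0$. By the presentation in \cite{CV}, the level one Demazure module $D_k$ of highest weight $k\theta$ is the quotient of $W(k\theta)$ by the relations
\begin{equation}\label{demazure}
(f_\alpha\otimes t^{k(\theta,\alpha)})w=0\qquad(\alpha>0).
\end{equation}
For $k\leq j\leq2k$, let $D_k^{\,j}$ be the quotient of $D_k$ by the further relation $(f_\theta\otimes t^j)w=0$. Thus $D_k^{2k}=D_k$. We use two published results.

\begin{prop}[Naoi \cite{N}]\label{naoi}
If $\mu=\sum_im_i\omega_i$, then $\dim W(\mu)=\prod_i(\dim W(\omega_i))^{m_i}$.
\end{prop}

\begin{prop}[Ravinder \cite{R}]\label{ravinder}
The module $D_k^{\,k}$ is isomorphic to the fusion product of $k$ copies of the adjoint module. In particular $\dim D_k^{\,k}=(\dim\g)^k$. For $1\leq k\leq j<2k$ there is an exact sequence of graded $\g[t]$-modules
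\[
0\to\tau_j D_{k-1}^{\,j-1}\to D_k^{\,j+1}\to D_k^{\,j}\to0,
\]
where $\tau_j$ raises the grading by $j$.
\end{prop}

For $k=1$ the sequence is the familiar decomposition $D_1=\g\oplus\tau_1\C$ of graded $\g$-modules.

\begin{lem}\label{bound}
If $\lambda$ is a root, then $\dim T_k\leq d^k$ for all $k$.
\end{lem}

\begin{proof}
Let $w$ be the image of $v^{\otimes k}$ in $T_k$. It generates $T_k$ and satisfies the relations of $W(k\lambda)$, because the power sums of positive degree lie in $R_k^+$.

Each $z_i$ is a root of the monic polynomial $\prod_j(z-z_j)$, whose other coefficients lie in $R_k^+$. For $s\geq k$, the vector $(a\otimes t^s)v^{\otimes k}$ is therefore a combination of the vectors $(a\otimes t^{s'})v^{\otimes k}$, $s'<s$, with coefficients in $R_k^+$. Hence
\begin{equation}\label{truncation}
(a\otimes t^s)w=0\qquad(a\in\g,\ s\geq k).
\end{equation}

Let $\lambda=\theta$. If $(\theta,\alpha)=0$, then $f_\alpha v=0$ and \eqref{demazure} holds. For the other positive roots, $(\theta,\alpha)\geq1$ and \eqref{demazure} follows from \eqref{truncation}. So does the relation $(f_\theta\otimes t^k)w=0$. Thus $T_k$ is a quotient of $D_k^{\,k}$, and Proposition \ref{ravinder} applies.

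Let $\lambda=\theta_s$. This is a fundamental weight, so by Proposition \ref{naoi} it is enough to show that $W(\theta_s)=V$. The part of $W(\theta_s)$ in grade $1$ is a quotient of $\g\otimes V$. The only dominant weight below $\theta_s$ is $0$, and the weight $\theta_s$ occurs only in grade $0$. So $\g$ acts trivially in grade $1$. As $V\not\cong\g$, the module $\g\otimes V$ has no trivial quotient, and the part of grade $1$ is zero. Since $\g\otimes t$ generates $t\g[t]$, all higher grades are zero as well.
\end{proof}

\subsection{The proof of Theorem \ref{main}}
It remains to show that (iii) implies (i).

Suppose first that $\lambda$ is a root. By Lemma \ref{bound}, Proposition \ref{reduction} applies for every $k\geq2$. By Proposition \ref{degree2} and \eqref{Nk}, the right side of \eqref{pairwise} is $N_k$. Hence $M_k=N_k$ for all $k$, and $A$ is reduced. This settles case (a).

For case (b), let $\g$ be simple and let $\alpha$ be a simple root with coefficient $1$ in $\theta$. It defines a grading $\g=\g_{-1}\oplus\g_0\oplus\g_1$, in which $\g_1$ is an irreducible $\g_0$-module. Let $Y\subset\g_1$ be its cone of highest weight vectors. Every variety in (b) is the projectivization of such a cone:
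\[
\begin{array}{c|l}
(\g,\alpha)&\PP(Y)\\ \hline
(A_{a+b+1},\alpha_{a+1})&\PP^a\times\PP^b\quad(a,b\geq0)\\
(B_n,\alpha_1),\ (D_n,\alpha_1)&\text{quadrics}\\
(C_n,\alpha_n)&\text{quadratic Veronese varieties}\\
(D_n,\alpha_n)&\text{Grassmannians of $2$-planes}\\
(E_6,\alpha_1)&\text{the spinor variety in }\PP^{15}\\
(E_7,\alpha_7)&\text{the Cayley plane}
\end{array}
\]

We have $Y=\Omin\cap\g_1$ as sets. The inclusion $\subset$ is clear. Conversely, if $x\in\Omin\cap\g_1$, then $x\otimes x$ lies in the top graded piece of $V(2\theta)$. That piece is the irreducible $\g_0$-module of highest weight $2\theta$, so $x\in Y$ by Kostant's equations.

The closed cone $\Omin$ is stable under the maps
\[
x_{-1}+x_0+x_1\mapsto s^2x_{-1}+sx_0+x_1\qquad(x_i\in\g_i,\ s\neq0).
\]
Letting $s\to0$, we see that the projection $\g\to\g_1$ maps $\Omin$ to $Y$. So the variety $Y$ is a retract of $\Omin$. Passing to arc schemes is a functor, so the arc algebra of $Y$ embeds in the arc algebra of $\Omin$. The latter is reduced by case (a). This completes the proof. \hfill$\square$

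\subsection{Singular supports}
Let $L$ be a simple affine vertex algebra whose associated variety is $\Omin$. Examples are the algebras of level $-h^\vee/6-1$ in Deligne's exceptional series \cite{AM1}. Let $R_L$ be Zhu's $C_2$-algebra, $JR_L$ its arc algebra, and $\gr L$ the graded algebra of Li's filtration. Since $L$ is quasi-lisse, the kernel of the canonical surjection $JR_L\to\gr L$ consists of nilpotent elements \cite[Theorem 9.2]{AM2}.

\begin{cor}
The nilradical of $\gr L$ is generated, as a differential ideal, by the nilradical of $R_L$. If $R_L$ is reduced, then $JR_L\cong\gr L$.
\end{cor}

\begin{proof}
Let $\mathcal N\subset JR_L$ be the differential ideal generated by the nilradical of $R_L$. In characteristic zero, derivatives of nilpotent elements are nilpotent. So $\mathcal N$ consists of nilpotent elements. The quotient $JR_L/\mathcal N$ is the arc algebra of $\Omin$, which is reduced. Thus $\mathcal N$ is the nilradical of $JR_L$. It contains the kernel of $JR_L\to\gr L$, and both claims follow.
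\end{proof}

\section{Character formulas}

We use the notation
\[
(a;q)_\infty=\prod_{i\geq0}(1-aq^i),\qquad
(q)_m=\prod_{i=1}^m(1-q^i),\qquad
\qbin{m}{r}=\frac{(q)_m}{(q)_r(q)_{m-r}} .
\]
The character of a graded $\g$-module records the weights and, with the variable $q$, the grading. In $\ch A$, the variable $q$ records the energy and $y$ records the degree.

Let $\lambda$ be a root. Then $V$ is self-dual, and $A_k$ has the same character as its graded dual $N_k=M_k$. Since $M_k$ is free over $R_k$, we get
\begin{equation}\label{general}
\ch A=\sum_{k\geq0}y^k\,\frac{\ch T_k}{(q)_k} .
\end{equation}
Freeness also gives $\dim T_k=d^k$. Therefore the surjections onto $T_k$ in the proof of Lemma \ref{bound} are isomorphisms.

\subsection{Characters for the highest short root}
In this case $T_k\cong W(k\theta_s)$, and \eqref{general} takes the following form.

\begin{thm}
For $\lambda=\theta_s$,
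\[
\ch A=\sum_{k\geq0}y^k\,\frac{\ch W(k\theta_s)}{(q)_k}.
\]
\end{thm}

\subsection{Characters for the minimal nilpotent orbit}
In this case $T_k\cong D_k^{\,k}$.

\begin{lem}\label{inversion}
For $0\leq i\leq k$,
\[
\ch D_k^{\,2k-i}=\sum_{r=0}^i(-1)^r\,q^{r(2k-i)-\binom r2}\qbin{i}{r}\ch D_{k-r}.
\]
\end{lem}

\begin{proof}
Write $s(k,i)$ for the left side. We have $s(k,0)=\ch D_k$. For $1\leq i\leq k$, Proposition \ref{ravinder} gives
\[
s(k,i)=s(k,i-1)-q^{2k-i}s(k-1,i-1).
\]
By induction on $i$, the coefficient of $\ch D_{k-r}$ on the right of this recursion is
\[
(-1)^rq^{r(2k-i)-\binom r2}\left(q^r\qbin{i-1}{r}+\qbin{i-1}{r-1}\right).
\]
The expression in parentheses equals $\qbin{i}{r}$.
\end{proof}

Take $i=k$ in Lemma \ref{inversion}, substitute in \eqref{general}, and put $m=k-r$. The result is
\[
\ch A=\sum_{m\geq0}y^m\,\frac{\ch D_m}{(q)_m}\ \sum_{r\geq0}\frac{(-1)^rq^{\binom r2}(yq^{m+1})^r}{(q)_r}.
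\]
By Euler's identity, the inner sum is $(yq^{m+1};q)_\infty$. This proves the formula stated in the Introduction.

\begin{thm}
For every simple Lie algebra, the arc algebra of $\Omin$ has the character
\[
\ch A=\sum_{m\geq0}y^m\,(yq^{m+1};q)_\infty\,\frac{\ch D_m}{(q)_m}.
\]
\end{thm}

\end{document}
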